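# Free field realization of $q$-deformed primary fields with arbitrary spins for $U_q(\widehat{\mathfrak{sl}}_2)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a closed free field formula for the $q$-deformed primary fields $\phi_{j,m}(z)$ of $U_q(\widehat{\mathfrak{sl}}_2)$ for all complex $j$ and $m$, and prove their intertwining property. We then construct screened $q$-vertex operators with an arbitrary complex number of screening charges, as explicit series over partitions. On Wakimoto modules their normalized matrix elements are rational functions of $q^{2l}$, where $l$ is the spin of the source. This realizes the $q$-vertex operator between irreducible Wakimoto modules with no relation among the three spins.

## 1. Introduction

The $q$-vertex operators of Frenkel and Reshetikhin [FR] are intertwiners $M_l\to M_{l'}\otimes V(z)$. Here $M_l$ and $M_{l'}$ are modules of spins $l$ and $l'$, and $V(z)$ is an evaluation module of spin $j$. For irreducible Verma modules, existence and uniqueness follow from general arguments [EFK]. Finding a free field formula is a separate problem.

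At $q=1$ the bosonized primary field $\phi_{j,m}(z)$ is one exponential, and $j-m$ need not be an integer. For $q\neq1$, Matsuo [M] and Kato, Quano and Shiraishi [KQS] deformed $\phi_{j,j}(z)$ and obtained $\phi_{j,m}(z)$ from it by $j-m$ successive $q$-commutators. Matsuo proved the intertwining property for $2j\notin\mathbb Z_{\ge0}$ and $l'=l+j$ [M, Theorem 5.4]. He also wrote down, formally, operators with $n$ screening charges, for which $l'=l+j-n$. Such operators were developed in [K] and applied in [KN] and [Su].

All these constructions need $j-m$ and $n$ to be non-negative integers. For a general triple $(l,j,l')$ neither condition holds, and $V$ has no highest or lowest weight. We remove both conditions.

- **Theorem 5.2** gives $\phi_{j,m}(z)$ in closed form for all $j,m\in\mathbb C$. The formula is a finite sum on each vector.
- **Theorem 6.3** allows any $s=l'-l\in\mathbb C$, that is, a complex number $j-s$ of screening charges. The formula is a series in $q^{2l}$ indexed by partitions.
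- **Theorem 7.2** shows that the normalized series has rational matrix elements. Its value is the $q$-vertex operator between any two irreducible Wakimoto modules.

The last two results assume condition (6.1) on the level $k$. It holds for generic $k$ and for every rational $k>-2$.

Sect. 2 fixes notation and sect. 3 recalls the Fock modules. Sect. 4 reduces the intertwining property to two relations with currents. These are solved without screening in sect. 5 and with screening in sect. 6. Sect. 7 treats Wakimoto modules and contains a sample calculation. Sect. 8 discusses related work and the limits of the results.

## 2. Preliminaries

Fix $q\in\mathbb C^*$, not a root of unity, and a value of $\log q$. Put
$$\epsilon=q-q^{-1},\quad [x]=\frac{q^x-q^{-x}}{\epsilon},\quad t=q^2,\quad \kappa=q^{k+2},\quad p=\kappa^2,\quad u_m=t^m\kappa z .$$
We assume that $p$ is not a root of unity. The level $k=0$ is allowed. We write $\left[{x\atop n}\right]=[x][x-1]\cdots[x-n+1]/[n]!$ for integers $n\geq0$, and set it to $0$ for $n<0$.

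The algebra $U=U_q(\widehat{\mathfrak{sl}}_2)$ has the coproduct of [M]:
$$\Delta e_i=e_i\otimes1+q^{h_i}\otimes e_i,\qquad \Delta f_i=f_i\otimes q^{-h_i}+1\otimes f_i .$$
At level $k$ it acts through the Drinfeld currents [D], $X^\pm(w)=\sum_n x_n^\pm w^{-n}$ and $H^\pm(w)=\psi^\pm(q^{\pm k/2}w)$. Here $H^\pm(w)$ is a power series in $w^{\mp1}$ with constant term $K^{\pm1}$, and
$$e_1=x_0^+,\quad f_1=x_0^-,\quad e_0=x_1^-K^{-1},\quad f_0=Kx_{-1}^+,\quad q^{h_1}=K,\quad q^{h_0}=q^kK^{-1}.$$
With $\delta(x)=\sum_{n\in\mathbb Z}x^n$, the relations we need are $Kx_n^\pm=t^{\pm1}x_n^\pm K$ and
$$(u-w/t)\,Y(u)X^-(w)=(u/t-w)\,X^-(w)Y(u)\qquad(Y=X^-,\,H^+),\tag{2.1}$$
$$\epsilon\,[X^+(w),X^-(u)]=\delta(q^ku/w)H^+(u)-\delta(q^{-k}u/w)H^-(u).\tag{2.2}$$

For $j,\mu\in\mathbb C$, the evaluation module $V_{j,\mu}(z)$ has basis $v_m$, $m\in\mu+\mathbb Z$, over $\mathbb C[z^{\pm1}]$. The action is
$$e_1v_m=[j+m]v_{m-1},\quad f_1v_m=[j-m]v_{m+1},\quad q^{h_1}v_m=q^{-h_0}v_m=t^{-m}v_m,$$
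with $e_0=zf_1$, $f_0=z^{-1}e_1$ and $q^dz^nv_m=q^nz^nv_m$. The module used in [M] is the submodule of $V_{j,j}(z)$ spanned by the $v_m$ with $j-m\in\mathbb Z_{\geq0}$.

Level $k$ modules are graded, $M=\bigoplus_{N\ge0}M_N$, with $q^d=q^{-N}$ on $M_N$. Thus $x_n^\pm$ lowers $N$ by $n$. A *field* from $M$ to $M'$ is a family of maps $M_N\to M'_{N'}$, each proportional to $z^{N'-N}$.

A family of fields $\phi_m$ defines a *$q$-vertex operator* $\sum_m\phi_m\otimes v_m:M\to M'\otimes V_{j,\mu}(z)$ if this map commutes with $U$. The tensor product is completed. Comparing coefficients of $v_m$, the conditions are $K\phi_m=t^m\phi_mK$ and
$$\begin{aligned}
\phi_mx_0^--t^mx_0^-\phi_m&=[j-m+1]\,\phi_{m-1},\\
t^m\phi_mx_1^--x_1^-\phi_m&=u_0\,[j-m+1]\,\phi_{m-1},\\
[\phi_m,x_0^+]&=t^{m+1}[j+m+1]\,\phi_{m+1}K,\\
[\phi_m,x_{-1}^+]&=q^ku_0^{-1}[j+m+1]\,\phi_{m+1}K^{-1}.
\end{aligned}\tag{2.3}$$

Finally, let $P(w)$ be rational, regular at $0$ and $\infty$, with simple poles. Put $R_x[P]=\operatorname{res}_{w=x}P(w)\,dw/w$. The expansions of $P$ at $\infty$ and at $0$ satisfy
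$$P|_\infty-P|_0=\sum_{x\neq0}R_x[P]\,\delta(x/w).\tag{2.4}$$

## 3. Free field representation and Wakimoto modules

We use Shiraishi's realization [S] in the form of [AOS], with rescaled oscillators. Unlike the oscillators of [M], these also cover $k=0$. The non-zero commutators are, for $n>0$,
$$[\mathsf a_n,\mathsf a_{-n}]=\varpi_n:=\frac{(t^n-t^{-n})(p^{-n}-1)}{n},\qquad[\mathsf b_n,\mathsf b_{-n}]=-n,\qquad[\mathsf c_n,\mathsf c_{-n}]=n.$$

For $l,\nu\in\mathbb C$, let $\mathcal F_{l,\nu}$ be the Fock space with vacuum $|l,\nu\rangle$, graded by oscillator degree. The letters $l,\nu$ also denote the operators with these eigenvalues. The shift $T_{r,r'}$ adds $(r,r')$ to $(l,\nu)$. Normal ordering puts shifts and negative modes on the left. Define
$$A_\pm(w)=q^{\pm2l}\exp\sum_{n>0}\mathsf a_{\pm n}w^{\mp n},\qquad B_\pm(w)=q^{\mp\nu}\exp\Big(\pm\sum_{n>0}\frac{q^n-q^{-n}}n\mathsf b_{\pm n}w^{\mp n}\Big),$$
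$$\gamma(w)=T_{0,1}:\!\exp\Big(-\sum_{n\ne0}\frac{\mathsf b_n+\mathsf c_n}{n}w^{-n}\Big)\!:,$$
$$\begin{aligned}E_1(w)&=\,:\!B_+(w)\gamma(qw)^{-1}\!:,& F_1(w)&=\,:\!A_+(w)B_+(\kappa w)\gamma(\kappa w/q)\!:,\\ E_2(w)&=\,:\!B_-(w)\gamma(w/q)^{-1}\!:,& F_2(w)&=\,:\!A_-(w)B_-(w/\kappa)\gamma(qw/\kappa)\!:.\end{aligned}$$

For exponentials, write $GG'=\langle GG'\rangle:\!GG'\!:$. The non-trivial elementary contractions, expanded in $x/w$, are
$$\langle B_+(w)\gamma(x)\rangle=\frac{w-qx}{qw-x},\qquad\langle B_-(w)\gamma(x)\rangle=q,\qquad\langle\gamma(w)B_-(x)\rangle=\frac{w-qx}{w-x/q},$$
$$\langle B_+(w)B_-(x)\rangle=\frac{(w-x)^2}{(w-tx)(w-x/t)},\qquad\langle A_+(w)A_-(x)\rangle=\frac{(w-tx)(w-x/(pt))}{(w-x/t)(w-tx/p)}.$$
Multiplying them gives the following table of $\langle G(w)G'(x)\rangle$:
$$\begin{array}{c|cccc}
&E_1(x)&E_2(x)&F_1(x)&F_2(x)\\\hline
E_1(w)&q\frac{w-x}{w-tx}&q\frac{w-x/t}{w-tx}&q^{-1}\frac{w-\kappa x}{w-\kappa x/t}&q^{-1}\\
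E_2(w)&q^{-1}&q^{-1}\frac{w-x}{w-tx}&q&q\frac{w-x/\kappa}{w-tx/\kappa}\\
F_1(w)&q\frac{w-x/\kappa}{w-tx/\kappa}&q&q^{-1}\frac{w-x}{w-x/t}&q^{-1}\frac{w-tx}{w-x/t}\\
F_2(w)&q^{-1}&q^{-1}\frac{w-\kappa x}{w-\kappa x/t}&q&q\frac{w-x}{w-x/t}
\end{array}\tag{3.1}$$

**Proposition 3.1** ([S], [AOS]). *The operators*
$$X^+=\frac{E_2-E_1}{\epsilon},\qquad X^-=\frac{F_1-F_2}{\epsilon},\qquad K=q^{2l-2\nu},$$
$$H^+(w)=\,:\!E_1(q^kw)F_1(w)\!:,\qquad H^-(w)=\,:\!E_2(q^{-k}w)F_2(w)\!:$$
*make $\mathcal F_{l,[\nu]}=\bigoplus_{\nu'\in\nu+\mathbb Z}\mathcal F_{l,\nu'}$ a graded $U$-module of level $k$.*

The Drinfeld relations follow from (3.1) and (2.4), so they hold for every complex $\nu$. Note that $H^+$ contains only $K$ and positive modes.

We shall also use
$$D(x)=\,:\!F_1(x)F_2(x)^{-1}\!:,\qquad C(x)=\,:\!E_2(x)E_1(x)^{-1}\!:.$$
They contain no shift, and their zero mode factors are $q^{4l}t^{-\nu}$ and $t^\nu$. By (3.1), their contractions with the $E_i,F_i$ are given by the same rational function in either order:
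$$\begin{array}{c|cccc}
&F_1(w)&F_2(w)&E_2(w)&E_1(w)\\\hline
D(x)&\frac{w-x}{w-tx}&\frac{w-x/t}{w-x}&\frac{w-tx/\kappa}{w-x/\kappa}&\frac{w-\kappa x}{w-\kappa x/t}\\
C(x)&\frac{w-tx/\kappa}{w-x/\kappa}&\frac{w-\kappa x}{w-\kappa x/t}&\frac{w-x}{w-tx}&\frac{w-x/t}{w-x}
\end{array}\tag{3.2}$$

For $\nu\in\mathbb Z$, define operators on $\mathcal F_{l,\nu}$ by
$$\eta(w)=w^\nu:\!\exp\Big(-\sum_{n\neq0}\frac{\mathsf c_n}{n}w^{-n}\Big)\!:,\qquad Q=\text{the coefficient of }w^{-1}\text{ in }\eta(w).$$
Then $C(x)=\,:\!\eta(qx)\eta(x/q)^{-1}\!:$.

Suppose that an exponential $O$ has the same $\mathsf c$-part and the same shift of $\nu$ as $\prod_i\gamma(x_i)^{n_i}$, with $n_i\in\mathbb Z$. Put $P^\eta(w)=\prod_i(w-x_i)^{n_i}$. Then $\langle\eta(w)O\rangle=P^\eta(w)$ and $\langle O\eta(w)\rangle=P^\eta(w)/P^\eta(0)$. Hence
$$QO-P^\eta(0)\,OQ=\sum_{x\neq0}\operatorname{res}_{w=x}P^\eta(w):\!\eta(w)O\!:dw.\tag{3.3}$$

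The *Wakimoto module* is $W_l=\ker Q\subset\mathcal F_{l,[0]}$.

**Proposition 3.2** (cf. [M, sect. 4], [K]). *$W_l$ is a submodule with the character of the Verma module of spin $l$. The vector $|l\rangle=|l,0\rangle$ is a highest weight vector.*

*Proof.* The right side of (3.3) vanishes for $F_1$, $F_2$ and $H^\pm$, and it takes equal values for $E_1$ and $E_2$. So $\ker Q$ is stable. The operator $Q$ is the undeformed zero mode $\eta_0$ of [FMS], so the character is the classical one. The last assertion follows by inspecting the vectors of degree zero. Q.E.D.

## 4. Half currents and the intertwining property

Let $M$ be any graded module of level $k$. Put
$$J(u)=\sum_{n\ge1}x_n^-u^{-n},\qquad\sigma_n=1+t^{-1}+\cdots+t^{1-n}.$$
Note that $J(u)^n$ vanishes on $M_N$ for $n>N$.

**Lemma 4.1.** *Write $J=J(u)$, $\bar J=J(u/t)$ and $H=H^+(u)$. For $n\geq0$:*

1. $x_0^-J^n=t^nJ^nx_0^-+(t^n-1)J^{n+1}$;
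2. $x_1^-J^n=t^{-n}J^nx_1^-+(1-t^{-n})\,uJ^{n+1}$;
3. $J^{n+1}-\bar J^{n+1}=\sigma_{n+1}(J-\bar J)\bar J^n$;
4. $\epsilon\,[x_0^+,J^{n+1}]=\sigma_{n+1}(H\bar J^n-J^nK)$;
5. $\epsilon u\,[x_{-1}^+,J^{n+1}]=\sigma_{n+1}(q^{-k}H\bar J^n-q^kt^nJ^nK^{-1})$.

*Proof.* Write $x_n=x_n^-$ and $\{Y\}=x_1Y-t^{-1}Yx_1$. For $Y=X^-$, relation (2.1) reads
$$x_{a+1}x_b-t^{-1}x_bx_{a+1}=t^{-1}x_ax_{b+1}-x_{b+1}x_a.\tag{4.1}$$
Sum this against $u^{-a}v^{-b}$ over $a,b\ge1$, and treat $Y=H^+$ in the same way. We get
$$(u-v/t)J(u)J(v)+(v-u/t)J(v)J(u)=\{J(u)\}+\{J(v)\},\tag{4.2}$$
$$(u-v/t)HJ(v)+(v-u/t)J(v)H=\{H\}.\tag{4.3}$$

At $v=u$, (4.2) gives $\{J\}=(1-t^{-1})uJ^2$. This says $(x_1-uJ)J=t^{-1}J(x_1-uJ)$, which implies (2).

The case $a=b=0$ of (4.1) gives $\{x_0\}=0$. Summing the case $a=0$ over $b\geq0$ then gives $t^{-1}x_0J-Jx_0=u^{-1}\{J\}$. This says $(x_0+J)J=tJ(x_0+J)$, which implies (1).

At $v=u/t$, (4.2) gives $J(J-\bar J)=t^{-1}(J-\bar J)\bar J$. Inserting this in $J^{n+1}-\bar J^{n+1}=\sum_{a=0}^nJ^a(J-\bar J)\bar J^{n-a}$ proves (3).

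Comparing $v=u$ with $v=u/t$ in (4.3) gives $JH=H(\sigma_2\bar J-J)$. It follows that $\sum_{a=0}^nJ^aHJ^{n-a}=\sigma_{n+1}H\bar J^n$. Indeed, by induction and (3) the sum equals
$$\sigma_nH(\sigma_2\bar J-J)\bar J^{n-1}+HJ^n=(t^{-1}\sigma_n+1)H\bar J^n .$$
By (2.2), $\epsilon[x_0^+,J]=H-K$ and $\epsilon u[x_{-1}^+,J]=q^{-k}H-q^kK^{-1}$. The Leibniz rule and $KJ=t^{-1}JK$ now give (4) and (5). Q.E.D.

Define
$$g_m(w)=t^m\frac{(w-u_{-j})(w-u_{j+1})}{(w-u_m)(w-u_{m+1})},\qquad d_{m,n}=\prod_{i=1}^n\frac{\epsilon\,t^{m+i}[j+m+i]}{\sigma_i}.$$

**Proposition 4.2.** *Let $\Psi_m$, $m\in\mu+\mathbb Z$, be fields from $M$ to $M'$ such that $K\Psi_m=t^m\Psi_mK$ and*
$$X^-(w)\Psi_m-g_m(w)\Psi_mX^-(w)=-t^{-m}[j-m+1]\,\delta(u_m/w)\,\Psi_{m-1},\tag{4.4}$$
$$[X^+(w),\Psi_m]=-t^{m+1}[j+m+1]\,\delta(\kappa u_m/w)\,\Psi_{m+1}H^+(u_{m+1}),\tag{4.5}$$
*where $g_m$ is expanded at $w=0$. Then the fields*
$$\phi_m=\sum_{n\ge0}d_{m,n}\,\Psi_{m+n}\,J(u_{m+n})^n\tag{4.6}$$
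*define a $q$-vertex operator $M\to M'\otimes V_{j,\mu}(z)$.*

*Proof.* The sum is finite on each $M_N$, and the relation with $K$ is clear. Put
$$r=m+n,\qquad J_r=J(u_r),\qquad\alpha_r=-t^{-r}[j-r+1],\qquad\omega_r=\epsilon[j+r][j-r+1].$$
Then $\omega_{r+1}-\omega_r=t^{-r}-t^r$, and so $\omega_{r+1}-\omega_m=(t^{-m}-t^r)\sigma_{n+1}$. Also
$$g_r(w)=t^{-r}-\frac{\omega_r\,w}{u_r-w}+\frac{\omega_{r+1}\,w}{u_{r+1}-w},$$
$$\sigma_{n+1}d_{m,n+1}=\epsilon t^{r+1}[j+r+1]\,d_{m,n}=\epsilon t^{m+1}[j+m+1]\,d_{m+1,n}.\tag{4.7}$$

The coefficients of $w^0$ and $w^{-1}$ in (4.4) are
$$\begin{aligned}x_0^-\Psi_r&=\alpha_r\Psi_{r-1}+\Psi_r\big(t^{-r}x_0^--\omega_rJ_r+\omega_{r+1}J_{r+1}\big),\\ x_1^-\Psi_r&=u_r\alpha_r\Psi_{r-1}+\Psi_r\big(t^{r}x_1^--u_r\omega_rJ_r+u_{r+1}\omega_{r+1}J_{r+1}\big).\end{aligned}$$
Multiply on the right by $J_r^n$ and use Lemma 4.1 (1)–(3). For $i=0,1$ this gives
$$x_i^-\Psi_rJ_r^n-t^{(2i-1)m}\Psi_rJ_r^nx_i^-=u_r^i\alpha_r\Psi_{r-1}J_r^n+\frac{\Psi_r}{\sigma_{n+1}}\big(u_{r+1}^i\omega_{r+1}J_{r+1}^{n+1}-u_m^i\omega_mJ_r^{n+1}\big).$$
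By (4.7),
$$\alpha_{r+1}d_{m,n+1}=-\frac{\omega_{r+1}d_{m,n}}{\sigma_{n+1}},\qquad\alpha_md_{m-1,n+1}=-\frac{\omega_md_{m,n}}{\sigma_{n+1}} .$$
Multiply by $d_{m,n}$ and sum over $n$. The terms $\Psi_rJ_{r+1}^{n+1}$ cancel, and what remains is $u_m^i\alpha_m\phi_{m-1}$. This proves the first two relations of (2.3).

Next, (4.5) gives $[\Psi_r,x_0^+]=t^{r+1}[j+r+1]\Psi_{r+1}H^+(u_{r+1})$. The commutator $[\Psi_r,x_{-1}^+]$ is $q^{-k}u_{r+1}^{-1}$ times this. In $[\phi_m,x_0^+]$, Lemma 4.1 (4) and (4.7) show that the terms $\Psi_{r+1}H^+(u_{r+1})J_r^n$ cancel. There remains
$$\sum_n\epsilon^{-1}\sigma_{n+1}d_{m,n+1}\Psi_{r+1}J_{r+1}^nK=t^{m+1}[j+m+1]\,\phi_{m+1}K .$$
The same cancellation occurs for $x_{-1}^+$, by Lemma 4.1 (5). In the remaining terms $K$ is replaced by $q^kt^nu_{r+1}^{-1}K^{-1}=q^kt^{-m-1}u_0^{-1}K^{-1}$. This proves the last relation. Q.E.D.

## 5. Primary fields for arbitrary $j$ and $m$

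Write $F_1(w)=T_{0,1}\,q^{2l-\nu}:\!\exp\sum_{n\ne0}\mathsf f_nw^{-n}\!:$. For $j,s,m\in\mathbb C$ define
$$O_m=T_{s,s-m}\,q^{(s-m)(2l-\nu)}:\!\exp\sum_{n\ne0}\Big(\frac{u_s^n+u_{s+1}^n-u_{-j}^n-u_{j+1}^n}{n\,\varpi_{|n|}}\,\mathsf a_{-n}+\frac{u_{s+1}^n-u_{m+1}^n}{t^n-1}\,\mathsf f_{-n}\Big)\!:.\tag{5.1}$$
It is $O_s$ times the string $F_1(u_s)F_1(u_{s-1})\cdots F_1(u_{m+1})$, continued to complex length $s-m$. We have $KO_m=t^mO_mK$. Since $\kappa u_m=q^ku_{m+1}$, we also have
$$:\!F_1(u_m)O_m\!:\,=O_{m-1},\qquad:\!E_1(\kappa u_m)O_m\!:\,=O_{m+1}H^+(u_{m+1}).\tag{5.2}$$

**Lemma 5.1.** *The contractions $P^G_m(w)=\langle G(w)O_m\rangle$ are*
$$P_m^{F_1}=q^{s+m}\frac{(w-u_{-j})(w-u_{j+1})}{(w-u_m)(w-u_{s+1})},\qquad P_m^{F_2}=q^{-s-m},$$
$$P_m^{E_1}=q^{m-s}\frac{w-\kappa u_s}{w-\kappa u_m},\qquad P_m^{E_2}=q^{s-m}.$$
*In the opposite order, $\langle O_mE_i(w)\rangle=P_m^{E_i}$ and $\langle O_mF_i(w)\rangle=P_m^{F_i}/g_m$, expanded at $w=0$.*

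*Proof.* The operator $O_s$ involves only the oscillators $\mathsf a_n$. Directly from (5.1),
$$\langle A_+(w)O_s\rangle=g_s,\quad\langle A_-(w)O_s\rangle=t^{-s},\quad\langle O_sA_+(w)\rangle=1,\quad\langle O_sA_-(w)\rangle=t^{-s}/g_s .$$
Each contraction with $F_1(x)$ in (3.1) has the form $c\,h(tx)/h(x)$, where $c$ is the zero mode factor and $h$ is a series in $x^{\pm1}$ with constant term $1$. Taking logarithms shows that the string contributes $c^{s-m}h(u_{s+1})/h(u_{m+1})$, for any complex $s-m$.

For $E_i$, in either order, this is the stated function. For $F_1$ and $F_2$ on the left it is $q^{m-s}\frac{w-u_s}{w-u_m}$ and $q^{s-m}$. For $F_1$ and $F_2$ on the right it is
$$q^{m-s}\frac{1-w/u_{m+1}}{1-w/u_{s+1}},\qquad q^{m-s}\frac{(1-w/u_m)(1-w/u_{m+1})}{(1-w/u_s)(1-w/u_{s+1})}.$$
Multiplying by the contractions with $O_s$ gives the result. Q.E.D.

In particular,
$$R_{u_m}[P_m^{F_1}]=\epsilon\,\frac{[j+m][j-m+1]}{[s-m+1]},\qquad R_{\kappa u_m}[P_m^{E_1}]=\epsilon\,[m-s].\tag{5.3}$$
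For $s=j$ the first residue is $\epsilon[j+m]$. We are led to the recursion
$$t^m[j+m]\,\rho_m=[m-s-1]\,\rho_{m-1}\qquad(m\in\mu+\mathbb Z).\tag{5.4}$$
It always has a non-zero solution. If $[m_1-s-1]=0$, put $\rho_m=0$ for $m\geq m_1$ and solve downwards from $\rho_{m_1-1}=1$. Otherwise solve in both directions from a point beyond which $[j+m]\ne0$.

**Theorem 5.2.** *Let $j,\mu,l,\nu$ be arbitrary complex numbers. Put $s=j$, and let $\rho$ be a non-zero solution of (5.4). Then the fields*
$$\phi_{j,m}(z)=\sum_{n\ge0}d_{m,n}\,\rho_{m+n}\,O_{m+n}\,J(u_{m+n})^n\qquad(m\in\mu+\mathbb Z)$$
*define a non-zero $q$-vertex operator $\mathcal F_{l,[\nu]}\to\mathcal F_{l+j,[\nu+j-\mu]}\otimes V_{j,\mu}(z)$.*

*Proof.* For $s=j$, the only possible poles in Lemma 5.1 are $u_m$ in $P_m^{F_1}$ and $\kappa u_m$ in $P_m^{E_1}$. Hence (2.4), (5.2) and (5.3) give
$$\begin{aligned}X^-(w)O_m-g_m(w)O_mX^-(w)&=[j+m]\,\delta(u_m/w)\,O_{m-1},\\ [X^+(w),O_m]&=-[m-j]\,\delta(\kappa u_m/w)\,O_{m+1}H^+(u_{m+1}).\end{aligned}$$
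By (5.4), the fields $\Psi_m=\rho_mO_m$ satisfy (4.4) and (4.5), so Proposition 4.2 applies. The matrix element of $\phi_{j,m}$ between vacua is $\rho_mq^{(j-m)(2l-\nu)}$, so the operator is non-zero. Q.E.D.

**Corollary 5.3.** *Take $\mu=j$ and $\rho_{j-r}=(-1)^rq^{r(2j-r+1)}\left[{2j\atop r}\right]$. Then $\phi_{j,m}=0$ for $j-m<0$, and the other components are the successive $q$-commutators of $\phi_{j,j}=O_j$ with $x_0^-$. They map $W_l$ to $W_{l+j}$. If $2j\in\mathbb Z_{\ge0}$, the operator takes values in the $(2j+1)$-dimensional evaluation module.*

*Proof.* This $\rho$ solves (5.4), and the first claim follows from (4.6) and (2.3). For $j-m\in\mathbb Z_{\ge0}$, the function $P^\eta$ of $O_m$ is a polynomial. So (3.3) and Proposition 3.2 give the second claim.

Let $2j\in\mathbb Z_{\geq0}$ and $m<-j$. If $m+n<-j$ then $\rho_{m+n}=0$. Otherwise $d_{m,n}$ contains the factor $[0]$. Hence $\phi_{j,m}=0$. Q.E.D.

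*Remark.* This recovers [M, Theorem 5.4] in the oscillators of [KQS]. It includes the case $2j\in\mathbb Z_{\ge0}$, which [M] leaves open and [KN] records as a conjecture.

## 6. A complex number of screening charges

From now on $s$ is arbitrary, and we assume
$$p^at^b\ne1\qquad\text{for all integers }a,b\ge0,\ (a,b)\neq(0,0).\tag{6.1}$$
We regard $y=q^{2l}$ as an indeterminate and extend scalars to $\mathbb C((y))$. On the target module, $q^{2l}$ takes the value $t^sy$. From (5.1) we drop the factor $q^{2l(s-\mu)}$, which is common to all $m\in\mu+\mathbb Z$. Then $O_m$ is proportional to $y^{\mu-m}$.

A partition $\lambda=(\lambda_0\ge\lambda_1\ge\cdots)$ is the set of boxes $(a,b)$ with $a\geq0$ and $0\le b<\lambda_a$. We label a box by its position
$$x=\chi(a,b)=\kappa^{-a}t^bu_{s+1}.$$
The box is *even* or *odd* according to the parity of $a$. Let $n_0$ and $n_1$ be the numbers of even and odd boxes. The arm and leg of $(a,b)$ are $A=\#\{a'>a:\lambda_{a'}>b\}$ and $L=\lambda_a-b-1$. Define
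$$O_{m,\lambda}=\,:\!O_m\prod_{x\text{ even}}D(x)\prod_{x\text{ odd}}C(x)\!:,$$
$$N_\lambda=\prod_{\text{boxes with }A\text{ even}}(1-\kappa^{A}t^{L+1})\prod_{\text{boxes with }A\text{ odd}}(1-\kappa^{-A-1}t^{-L}),$$
$$c_{m,\lambda}=\rho_m\,\frac{(-q)^{|\lambda|}q^{(n_0-n_1)^2}}{N_\lambda}\prod_{x\text{ even}}t^{s+m}\frac{(1-u_{-j}/x)(1-u_{j+1}/x)}{1-u_m/x}\prod_{x\text{ odd}}\Big(1-\frac x{\kappa u_m}\Big).\tag{6.2}$$

By (6.1), $N_\lambda\neq0$. The denominator of an even box $x$ with $a\ge2$ cancels against the factor of the odd box $\kappa x$. We always read (6.2) after this cancellation. The only remaining poles in $m$ come from the first column, through the factor
$$\rho_m\prod_{b=1}^{\lambda_0}\frac{1-u_{-j}/u_{s+b}}{1-u_m/u_{s+b}}=\rho_m\,q^{-(j+m)\lambda_0}\prod_{b=1}^{\lambda_0}\frac{[j+s+b]}{[s+b-m]}.\tag{6.3}$$

We consider two cases.

- **(A)** $t^{m-s}\neq1$ for all $m\in\mu+\mathbb Z$, and $\rho$ is a non-zero solution of (5.4).
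- **(B)** $\mu=s$. With $r=s-m\in\mathbb Z$, we replace (6.3) by
$$(-1)^r\,q^{r(2s-r+1)-(j+m)\lambda_0}\left[{j+s+\lambda_0\atop r+\lambda_0}\right].\tag{6.4}$$

For generic $j$, iterating (5.4) from $\rho_\mu=1$ shows that (6.4) is the limit of (6.3) as $\mu\to s$. It is entire in $j$.

In both cases put
$$\Psi_m=\sum_\lambda c_{m,\lambda}\,O_{m,\lambda}.\tag{6.5}$$
The term $\lambda$ is proportional to $y^{\mu-m+2n_0}$, and $2n_0\geq|\lambda|$. So every matrix element of $\Psi_m$ lies in $\mathbb C((y))$.

Call the parameters *generic* if $\kappa$ and $t$ are multiplicatively independent and $t^{\mu-s}\notin\kappa^{\mathbb Z}t^{\mathbb Z}$. We assume this in the next two lemmas.

Write $\langle G(w)O_{m,\lambda}\rangle=P^G_{m,\lambda}=P^G_m\,\Pi^G_\lambda$, where $\Pi^G_\lambda$ is the product of the entries of (3.2) over the boxes of $\lambda$.

**Lemma 6.1.** *The possible poles of $P^G_{m,\lambda}$ are simple, and are located as follows:*

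- *for $G=F_1$, at $u_m$ and the even boxes addable to $\lambda$;*
- *for $G=F_2$, at the removable even boxes;*
- *for $G=E_2$, at the addable odd boxes;*
- *for $G=E_1$, at $\kappa u_m$ and the removable odd boxes.*

*Moreover, $P^{F_2}_{m,\lambda}$ is finite and non-zero at each addable even box, and so is $P^{E_1}_{m,\lambda}$ at each addable odd box.*

*Proof.* Put $\tau_a=\chi(a,\lambda_a)$. The products telescope along each column, giving
$$\Pi^{F_1}_\lambda=\frac{w-u_{s+1}}{w-\tau_0}\prod_{a=2,4,\dots}\frac{w-\tau_{a-1}/\kappa}{w-\tau_a},\qquad\Pi^{F_2}_\lambda=\prod_{a=0,2,\dots}\frac{w-\kappa\tau_{a+1}/t}{w-\tau_a/t},$$
$$\Pi^{E_2}_\lambda=\prod_{a=1,3,\dots}\frac{w-\tau_{a-1}/\kappa}{w-\tau_a},\qquad\Pi^{E_1}_\lambda=\frac{w-\kappa\tau_0/t}{w-\kappa u_s}\prod_{a=1,3,\dots}\frac{w-\kappa\tau_{a+1}/t}{w-\tau_a/t}.$$
A factor under a product sign equals $1$ exactly when its two columns have equal height. The assertions now follow from Lemma 5.1. Q.E.D.

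**Lemma 6.2.** *If the box $x$ is addable to $\lambda$, then*
$$(1-t^{-1})\,c_{m,\lambda+x}=c_{m,\lambda}\cdot\begin{cases}R_x\big[P^{F_1}_{m,\lambda}/P^{F_2}_{m,\lambda}\big]&(x\text{ even}),\\[3pt] R_x\big[P^{E_2}_{m,\lambda}/P^{E_1}_{m,\lambda}\big]&(x\text{ odd}).\end{cases}\tag{6.6}$$
*Moreover, the factor $\tilde c_{m,\lambda}$ multiplying $\rho_m$ in (6.2) satisfies*
$$\tilde c_{m-1,\lambda}=\Pi^{F_1}_\lambda(u_m)\,\tilde c_{m,\lambda},\qquad\tilde c_{m+1,\lambda}=\Pi^{E_1}_\lambda(\kappa u_m)\,\tilde c_{m,\lambda}.\tag{6.7}$$

*Proof.* Formula (6.7) holds box by box, by (3.2).

For (6.6), let $\mathcal V=\sum_{(a,b)\in\lambda}q_1^aq_2^b$, and let $\mathcal V^*$ be its image under $q_i\mapsto q_i^{-1}$. We use the arm–leg identity (see [NY, Theorem 2.11])
$$\mathcal V^*+q_1q_2\mathcal V-(1-q_1)(1-q_2)\mathcal V\mathcal V^*=\sum_{\text{boxes}}\big(q_1^{-A}q_2^{L+1}+q_1^{A+1}q_2^{-L}\big).$$
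Thus $N_\lambda^{-1}=\prod(1-\theta)^{-1}$, taken over the monomials $\theta$ that are even in $q_1$, at $(q_1,q_2)=(\kappa^{-1},t)$. Adding the box $\xi=q_1^aq_2^b=x/u_{s+1}$ changes the left side by
$$\xi^{-1}\big(1-(1-q_1)(1-q_2)\mathcal V\big)+\xi\big(q_1q_2-(1-q_1)(1-q_2)\mathcal V^*\big)-(1-q_1)(1-q_2).$$

Form $\prod(1-\theta)^{-1}$ for the even parts of the first two terms, with a variable $w$ in place of $x$. By (3.2) we obtain
$$\frac{\Pi^{F_1}_\lambda}{1-u_{s+1}/w}\quad\text{and}\quad\frac{t^{n_1-n_0}}{\Pi^{F_2}_\lambda}\qquad(x\text{ even}),$$
$$\Pi^{E_2}_\lambda\quad\text{and}\quad\frac{t^{n_0-n_1}}{(1-w/(\kappa u_s))\,\Pi^{E_1}_\lambda}\qquad(x\text{ odd}).$$
In each case the first function has a simple pole at $w=x$, and the second is regular and non-zero there. The even part of the third term is $q_2-1$. It removes the pole, replacing evaluation at $x$ by $R_x$, and it contributes $(1-t)^{-1}$. This computes $N_\lambda/N_{\lambda+x}$.

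The prefactor $(-q)^{|\lambda|}q^{(n_0-n_1)^2}$ is multiplied by $-t^{1+n_0-n_1}$ for even $x$ and by $-t^{1-n_0+n_1}$ for odd $x$. The constants therefore combine to $-t/(1-t)=(1-t^{-1})^{-1}$. Finally, Lemma 5.1 gives
$$\frac{P_m^{F_1}}{P_m^{F_2}}=\frac{t^{s+m}(1-u_{-j}/w)(1-u_{j+1}/w)}{(1-u_m/w)(1-u_{s+1}/w)},\qquad\frac{P_m^{E_2}}{P_m^{E_1}}=\frac{1-w/(\kappa u_m)}{1-w/(\kappa u_s)}.$$
These supply the factor of the new box in (6.2), and (6.6) follows. Q.E.D.

**Theorem 6.3.** *Assume (6.1), and let $j,s,\nu\in\mathbb C$ be arbitrary. In either case (A) or (B), the fields*
$$\phi_m(z)=\sum_{n\ge0}\sum_\lambda d_{m,n}\,c_{m+n,\lambda}\,O_{m+n,\lambda}\,J(u_{m+n})^n\tag{6.8}$$
*define a non-zero $q$-vertex operator $\mathcal F_{l,[\nu]}\to\mathcal F_{l+s,[\nu+s-\mu]}\otimes V_{j,\mu}(z)$ over $\mathbb C((y))$.*

*Proof.* By Proposition 4.2, it suffices to verify (4.4) and (4.5) for the fields (6.5).

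First let the parameters be generic. By Lemma 5.1, (3.2) and (2.4), the left side of (4.4) is
$$\epsilon^{-1}\sum_\lambda c_{m,\lambda}\sum_x\delta(x/w)\Big(R_x[P^{F_1}_{m,\lambda}]:\!F_1(x)O_{m,\lambda}\!:-\,R_x[P^{F_2}_{m,\lambda}]:\!F_2(x)O_{m,\lambda}\!:\Big).$$
If $x$ is an addable even box, then
$$:\!F_2(x)O_{m,\lambda+x}\!:\,=\,:\!F_1(x)O_{m,\lambda}\!:,\qquad R_x[P^{F_2}_{m,\lambda+x}]=(1-t^{-1})P^{F_2}_{m,\lambda}(x).$$
By (6.6), the $F_1$-term of $\lambda$ cancels the $F_2$-term of $\lambda+x$. By Lemma 6.1, only the poles at $u_m$ survive. By (5.2), (5.3) and (6.7), they give
$$\frac{[j+m][j-m+1]}{[s-m+1]}\,\rho_m\,\delta(u_m/w)\sum_\lambda\tilde c_{m-1,\lambda}O_{m-1,\lambda}.$$
By (5.4), this is the right side of (4.4).

For (4.5), the same argument applies to odd boxes, with $(E_2,E_1)$ in place of $(F_1,F_2)$. Only the poles at $\kappa u_m$ survive. They give
$$-[m-s]\,\rho_m\,\delta(\kappa u_m/w)\sum_\lambda\tilde c_{m+1,\lambda}O_{m+1,\lambda}H^+(u_{m+1}),$$
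which is the right side of (4.5), again by (5.4).

Now fix a matrix element of (4.4) or (4.5) in the monomial bases, a power of $w$ and a power of $y$. The resulting identity has finitely many terms. Under (6.1) and (A), each term is continuous in $(k,\mu)$, provided $\rho$ is normalized at a point beyond which $[j+m]\neq0$. Generic parameters are dense, so case (A) follows. Case (B) follows by letting $\mu\to s$ for generic $j$, and then by continuity in $j$.

The lowest term in $y$ of the vacuum matrix element of $\phi_m$ is a non-zero multiple of $c_{m,\emptyset}$. This coefficient is non-zero for some $m$. Q.E.D.

*Remark.* If $s=j-n$ with $n\in\mathbb Z_{\ge0}$, the factor $1-u_{j+1}/x$ restricts the sum to $\lambda_0\le n$. Each of the $n$ rows then plays the role of one screening current, summed along a geometric progression of ratio $p^{-1}$. This motivated (6.5) but is not used in the proofs. For $n=0$ only $\lambda=\emptyset$ remains, as in Theorem 5.2.

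## 7. Matrix elements on Wakimoto modules

In this section we are in case (B), so that $\phi_m$ shifts $\nu$ by the integer $r=s-m$.

**Proposition 7.1.** *The fields (6.8) map $W_l$ to $W_{l+s}$.*

*Proof.* Since $J(u)$ preserves $W_l$, it is enough to treat $\Psi_m$. The space $\ker Q$ does not depend on $k$, so by continuity we may assume that $\kappa$ and $t$ are multiplicatively independent. Relation (6.6) for odd boxes remains valid in case (B), also by continuity. We show that the right sides of (3.3) cancel in the sum (6.5).

By (6.4), only partitions with $\lambda_0+r\geq0$ occur. Put $w_{a,b}=\chi(a,b)/q$ for all integers $a,b$. The contraction of $\eta(w)$ with $D(x)$ is $\frac{w-\kappa x/q}{w-qx/\kappa}$, and with $C(x)$ it is $\frac{w-qx}{w-x/q}$. Including the string in $O_m$, we find for $O_{m,\lambda}$
$$P^\eta(w)=\prod_{b=-r}^{\lambda_0-1}(w-w_{-1,b})\prod_{a=1,3,\dots}\frac{w-w_{a,\lambda_a}}{\prod_{b=\lambda_{a+1}}^{\lambda_{a-1}}(w-w_{a,b})}.$$
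So all poles are simple and belong to odd columns.

Fix an odd $a$ and all heights except $h=\lambda_a$. Write $c_h$, $O_{(h)}$ and $w_b$ for $c_{m,\lambda}$, $O_{m,\lambda}$ and $w_{a,b}$. Then $P^\eta=(w-w_h)S(w)$, with $S$ independent of $h$. Let $\varrho_b\ne0$ be the residue of $S$ at $w_b$, for $\lambda_{a+1}\le b\le\lambda_{a-1}$.

Since $C(w)=\,:\!\eta(qw)\eta(w/q)^{-1}\!:$, we have $P^{E_2}_{m,\lambda}/P^{E_1}_{m,\lambda}=P^\eta(qw)/P^\eta(w/q)$. Applying (6.6) at $x=qw_h$ gives
$$(1-t^{-1})\,c_{h+1}=\frac{w_{h+1}-w_h}{w_{h+1}}\,\frac{\varrho_{h+1}}{\varrho_h}\,c_h .$$
As $w_{h+1}=tw_h$, the ratio $c_h/\varrho_h$ is independent of $h$. The residues from column $a$ therefore add up to a multiple of
$$\sum_{h,b}\varrho_h\varrho_b\,(w_b-w_h):\!\eta(w_b)O_{(h)}\!:.$$
The product of the $C(x)$ along column $a$ is $:\!\eta(w_h)\eta(w_0)^{-1}\!:$. Hence $:\!\eta(w_b)O_{(h)}\!:$ is symmetric in $b$ and $h$, and the sum vanishes. Thus $Q\Psi_m$ has the form $\Psi'_mQ$. Q.E.D.

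The weight spaces of $W_l$ are finite dimensional and independent of $l$. We fix bases in them. The vacuum matrix element of (6.8) is
$$Z(y)=\langle l+s|\phi_s|l\rangle=\sum_\lambda c_{s,\lambda}\,y^{2n_0}\in1+y^2\mathbb C[[y^2]].$$

**Theorem 7.2.** *Assume (6.1), and let $j,s\in\mathbb C$ be arbitrary. Let $l_0$ be a complex number such that $W_{l_0}$ and $W_{l_0+s}$ are irreducible.*

1. *Every matrix element of $Z(y)^{-1}\phi_m(z):W_l\to W_{l+s}$ is the expansion at $y=0$ of a rational function of $y$. This function is regular at $y=q^{2l_0}$.*
2. *The values at $y=q^{2l_0}$ define a $q$-vertex operator $W_{l_0}\to W_{l_0+s}\otimes V_{j,s}(z)$ with vacuum matrix element $1$. Every $q$-vertex operator between these modules is a multiple of it.*

*Proof.* For any $q$-vertex operator from $W_l$ to $W_{l+s}\otimes V_{j,s}(z)$, with $l$ formal or numerical, consider
$$\langle l+s|\,e_{i_1}\cdots e_{i_a}\,\phi_m\,f_{i'_1}\cdots f_{i'_b}\,|l\rangle.\tag{7.1}$$
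Use (2.3) to move each $f_i$ to the left, where $\langle l+s|f_i=0$ on $W_{l+s}$. Then move each $e_i$ to the right, where $e_i|l\rangle=0$. By weight, $\langle l+s|\phi_m|l\rangle=0$ for $m\ne s$. So (7.1) equals $\langle l+s|\phi_s|l\rangle$ times a Laurent polynomial in $y$ and $z$ that does not depend on the operator.

By irreducibility, at $l=l_0$ the vectors $f_{i'_1}\cdots f_{i'_b}|l\rangle$ span each weight space of $W_l$. Likewise the covectors $\langle l+s|e_{i_1}\cdots e_{i_a}$ span the dual of each weight space of $W_{l+s}$. Choose bases among them. The transition matrices to the fixed bases have entries in $\mathbb C[y^{\pm1}]$ and are invertible at $y=q^{2l_0}$. Together with Theorem 6.3 and Proposition 7.1, this proves (1). It also proves the uniqueness in (2).

The relations (2.3) are finite linear relations among matrix elements, with coefficients in $\mathbb C[y^{\pm1},z^{\pm1}]$. They can therefore be specialized to $y=q^{2l_0}$, which completes the proof of (2). Q.E.D.

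*Remark.* For transcendental $q$, the determinant formula [Jo, Theorem 4.1.16] shows that the Verma module is irreducible outside a countable set of spins. By Proposition 3.2 it then equals the Wakimoto module. So for each $j$ and $s$, Theorem 7.2 applies to all but countably many $l_0$.

As a sample calculation, we treat the order $y^2$. Only $\lambda=(1)$ and $\lambda=(1,1)$ contribute, with
$$c_{s,(1)}=\frac{t^{2s+2}(1-t^{-j-s-1})(1-t^{j-s})}{(1-t)^2},\qquad c_{s,(1,1)}=\frac{p-t}{1-p}\,c_{s,(1)}.$$
Hence $Z(y)=1+\frac{1-t}{1-p}\,c_{s,(1)}\,y^2+\cdots$. By (6.7), the next component is
$$\langle l+s,1|\phi_{s-1}|l\rangle=-t^s[j+s]\,y\,\Big(1+\frac{c_{s,(1)}}{1+t}\Big(1+\frac{p-t^2}{1-p}\Big)y^2+\cdots\Big).$$
The series in parentheses agrees with $Z(y)$ to this order. The normalized matrix element is thus $-t^s[j+s]\,y$ to this order, as the third relation of (2.3) requires.

## 8. Conclusion

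We have realized the $q$-deformed primary fields for all complex $j$ and $m$. Under (6.1), we have also realized the $q$-vertex operators between irreducible Wakimoto modules for an arbitrary triple of spins. Each is a sum of explicit exponentials followed by powers of one half current.

Several ideas come from earlier work.

- Relations (4.4) and (4.5) are intertwining relations for Drinfeld's coproduct. Vertex operators for that coproduct were bosonized at level one by Ding and Iohara [DI].
- Khoroshkin and Tolstoy [KT] showed that the two coproducts differ by a factor of the universal $R$-matrix; see also [EKP]. Proposition 4.2 is an explicit instance of this, proved here directly.
- Products of exponentials indexed by Young diagrams appear in the intertwiners of Awata, Feigin and Shiraishi [AFS]. Cancellation of residues between neighbouring diagrams is the mechanism of $qq$-characters [FJM].
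- Jackson integral solutions of the $q$-KZ equation were identified with affine Laumon partition functions in [AHK+]. Those are identities between functions, while (6.8) gives the operator itself.

We know of no earlier free field formula for these operators with non-integral $j-m$ or $l+j-l'$.

Three questions remain open here. We treat (6.8) as a formal series and do not prove analytic convergence. For $s\neq j$, we specialize $y$ to a number only on irreducible Wakimoto modules. Finally, condition (6.1) excludes the rational levels $k<-2$ from sects. 6 and 7, although Theorem 5.2 covers them.
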